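\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{^{\mathrm T}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}
\newcommand{\bW}{\mathbf W}
\newcommand{\dd}{\mathsf D}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\cov}{cov}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{Example*}{Example}

\title{Approximate Nash Equilibrium Is Easy on Average,\\
for Gaussian Interactions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
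\maketitle

\begin{abstract}
An approximate Nash equilibrium (NE) of a game with many players is hard to find in
the worst case. It takes exponentially many payoff queries, and it is PPAD-hard even
when the game has a short description. We ask whether typical games are also hard.
We consider games with $n$ players and $k$ actions in which the payoffs of the
different players and actions are independent copies of a Gaussian function of the
opponents' actions, with a covariance that depends only on Hamming distance. These
games mix interactions of every order and need not have a short description. We show
that for every $k$ and $\varepsilon>0$, a single algorithm, which is not told the
covariance, finds an $\varepsilon$-NE in time polynomial in $n$ with probability
tending to one. We first place identical local recursions in feedback with the
payoffs, which reduces the search to a control problem whose dimension does not
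depend on $n$. The control problem is to steer a martingale onto the graph of the
response map. We then show that it is always solvable, by an area estimate for
surfaces of degree one. This yields approximate fixed points for every Lipschitz
response map with bounded range. Finally, we show that small groups of players
interact weakly at the point found, so that the players who are still dissatisfied
can all be corrected.
\end{abstract}

\section{Introduction}

The complexity of finding a Nash equilibrium (NE) is well understood in the worst
case. The problem is PPAD-complete \cite{DGP,CDT}. With $n$ players and two actions
each, it remains so for a constant error $\varepsilon$ and pairwise interactions
\cite{Rub18}. A recent preprint \cite{OpenAI} proves the conjecture of \cite{BPR}
that hardness persists when a small fraction of the constraints may be ignored. When
the game has no short description and is accessed through payoff queries, an
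$\varepsilon$-NE requires $2^{\Omega(n)}$ queries \cite{Bab,CCT,Rub16}.

The games behind these results are carefully constructed, and much less is known
about typical games. For two players with independent random payoffs,
reference~\cite{BVV} gives a fast algorithm, based on the existence of equilibria
with small support. Adding noise of small constant size to a two-player game does
not remove the hardness \cite{BBHR}. For many players, work on random games has
concentrated on pure equilibria (e.g., \cite{DDM}) and on learning. The evidence from
learning is negative: simulations and mean-field calculations show that reinforcement
learning in random games is often chaotic \cite{GF,GBB}. Small supports do not help
here, since the difficulty lies in the number of players. Neither do worst-case
approximation algorithms (e.g., \cite{KM}), whose error is a constant fraction of the
range of the payoffs, whereas the range in a random game can be $\sqrt n$ times a
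typical payoff. Reference~\cite{GR} shows that polynomially many queries suffice for
games with a short description, but gives no polynomial bound on time.

In this paper, we settle the average-case complexity of $\varepsilon$-NE, for constant
$\varepsilon$, in Gaussian games whose covariance depends only on Hamming distance.
The class includes random interactions among pairs, triples, or groups of any size,
and all mixtures of these. We show that one algorithm solves every such model in
polynomial time (Theorem~\ref{thm:main}). The error is measured against the standard
deviation of a payoff, and the guarantee holds for every player.

First, we describe a feedback procedure. Each player runs a copy of one recursion with
auxiliary states, and announces a strategy together with a requested change in its
payoff vector. In return it receives two signals: the change in its payoffs, and the
effect of its own strategy on the requests. We compute the outcome for any such
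recursion. The procedure belongs to the family of incremental algorithms developed for
optimizing spin glasses in \cite{Subag,Mon,EMS} and applied to random systems of
equations in \cite{MS}. The reduction to stochastic control follows \cite{EMS}, and
the Gaussian conditioning follows \cite{Bol}.

In those works, the algorithm succeeds up to a threshold determined by the model. Our
main step is to show that the equilibrium problem has no threshold. We must steer a
martingale, consisting of a strategy and a payoff vector, onto the graph of the
response map. It suffices to use martingales whose volatility is an orthogonal
projection. Reference~\cite{ST} showed that the sets from which such martingales can
reach a target evolve by mean curvature flow. We need to know that these sets never
disappear, in any codimension and under a metric that changes with time. We prove this
directly, by a weighted area estimate modeled on Brakke's inequality \cite{Brakke}.
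Topology is thus used only in a dimension that does not depend on $n$.

Finally, the procedure satisfies only most of the players. We show that at its output
every small group of players has little influence on every other small group. A
contraction then satisfies the rest.

Section~2 defines the games and states the main result. Section~3 analyzes the
feedback procedure. Section~4 constructs the martingales, and Section~5 turns them
into recursions that lead to a fixed point. Section~6 completes the proof, and
Section~7 concludes. The appendices contain Gaussian background and the passage from
payoff queries to polynomial fields.

\section{Random Games}

\subsection{Finite Games}

There are $n$ players, each with actions $1,\dots,k$, where $k\ge2$. Let $d=k-1$, and
let $e_1,\dots,e_k$ be the vertices of a regular simplex $C$ inscribed in the unit
sphere of $\R^d$. We identify a mixed strategy $\pi$ with the point
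$\sum_a\pi_ae_a\in C$. The inverse map $\pi(\cdot)$ is affine and $1$-Lipschitz.

Let $u_{ia}(x)$ be the expected payoff of player $i$ from action $a$ against the
profile $x\in C^n$. It does not depend on $x_i$ and is affine in each other $x_j$. We
regard it as a polynomial on $(\R^d)^n$, and write $u_i=(u_{i1},\dots,u_{ik})$ and
$u=(u_1,\dots,u_n)$. The regret of a strategy $x_i$ against a payoff vector $y\in\R^k$
is
\[
\reg(x_i,y)=\max_a y_a-\pi(x_i)\cdot y .
\]
A profile $x$ is an \emph{$\varepsilon$-NE} if $\reg(x_i,u_i(x))\le\varepsilon$ for
every $i$.

We write $|\cdot|$ for the Euclidean norm and $\norm{X}_2=(\E|X|^2)^{1/2}$. For arrays
indexed by the players, we put
\[
\ip{x}{x'}=\frac1n\sum_{i=1}^nx_i\cdot x_i',\qquad \norm{x}=\ip xx^{1/2}.
\]
Derivatives of maps between arrays are denoted by $\dd$, and their operator norms
refer to $\norm\cdot$.

\subsection{Gaussian Payoffs}

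A \emph{Gaussian game} is one in which the $nk$ functions $u_{ia}$, restricted to the
pure profiles of the opponents, are independent and identically distributed centered
Gaussian functions, with variance at most one and with a covariance that depends only
on the Hamming distance between two profiles. The covariance may depend on $n$ in any
way.

Such a covariance matrix acts as a scalar on each eigenspace of the Hamming graph.
Hence Gaussian games are exactly the games
\begin{equation}\label{eq:game}
u_{ia}(x)=\sum_{r=0}^{n-1}\sqrt{w_r}\,\binom{n-1}{r}^{-1/2}
\sum_{|S|=r,\ i\notin S}g_{iaS}\cdot\bigotimes_{j\in S}x_j ,
\end{equation}
where the $g_{iaS}$ are independent standard Gaussian tensors, $w_r\ge0$, and
$\sum_rw_r\le1$. We call the $r$th term \emph{level $r$}.

\begin{Example*}[\textbf{Interactions of Fixed Order}]
Suppose that each player receives one payoff from every group of $p$ opponents, and
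that all entries of all these payoff tables are independent centered Gaussians of
equal variance. After normalization, $w_r=\binom pr(1-1/k)^rk^{r-p}$. The case $p=1$ is
the random polymatrix game. Against uniform play the payoffs are independent with
variance $w_0=k^{-p}$. So for fixed $p$, uniform play leaves a constant fraction of the
players with constant regret.
\end{Example*}

\begin{Example*}[\textbf{Interactions of Every Order}]
Take $w_r$ proportional to $(r+1)^{-2}$. Every level is present, and the game has
$nk^n$ independent parameters. An algorithm that runs in polynomial time sees an
exponentially small part of the payoff table.
\end{Example*}

\subsection{Main Result}

An algorithm may query the payoffs at pure profiles and may sample standard Gaussian
variables. Real arithmetic, comparisons, square roots and exponentials have unit cost.
The phrase ``with high probability'' means with probability tending to one as
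$n\to\infty$, uniformly over the covariances under consideration.

\begin{Theorem}\label{thm:main}
For every $k\ge2$ and $\varepsilon>0$, there is a randomized algorithm that runs in
time polynomial in $n$ and, with high probability, outputs an $\varepsilon$-NE of an
$n$-player Gaussian game. The algorithm is not given the weights $w_r$.
\end{Theorem}

The proof is completed in Section~\ref{sec:all}. In
Sections~\ref{sec:loop}--\ref{sec:plans}, the dimensions $d$ and $k$ are arbitrary and
$C$ is any nonempty compact convex subset of the unit ball of $\R^d$.

\section{Feedback with a Gaussian Field}\label{sec:loop}

\subsection{Polynomial Fields}

We first replace the payoffs by a rotation invariant model. Let $\Xi_D$ be the compact
set of polynomials $\xi(q)=\sum_{r=0}^D\xi_rq^r$ with $\xi_r\ge0$ and $\xi(1)\le1$. For
$\xi\in\Xi_D$ and $x\in(\R^d)^n$, define
\[
\Phi(x)=\bigoplus_{r=0}^D\sqrt{\xi_r}\,(x/\sqrt n)^{\otimes r},
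\qquad H(x)=G\Phi(x)\in(\R^k)^n ,
\]
where $G$ is a matrix of independent standard Gaussians with $nk$ rows. Then
$\Phi(x)\cdot\Phi(x')=\xi(\ip x{x'})$, and differentiation gives
\begin{equation}\label{eq:kernel}
\begin{aligned}
\Phi(x')\cdot \dd\Phi(x)z&=\xi'(\ip x{x'})\ip{x'}z,\\
|\dd\Phi(x)z|^2&=\xi'(\norm x^2)\norm z^2+\xi''(\norm x^2)\ip xz^2 .
\end{aligned}
\end{equation}

\subsection{Plans}

A plan is the recursion run by one player. Its inputs are independent standard Gaussian
vectors: a \emph{seed} $A$ of finite dimension, and \emph{signals} $N_j\in\R^k$ and
$W_j\in\R^d$ for $0\le j\le m$. A \emph{plan} consists of square integrable random
vectors $X_j\in\R^d$ and $P_j\in\R^k$, for $0\le j\le m$, such that
\begin{itemize}
\item $X_j$ and $P_j$ are functions of $A$ and of the signals with index less than $j$;
\item the increments $\Delta X_j=X_j-X_{j-1}$, with $X_{-1}=0$, are orthogonal in $L^2$;
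\item the $P_j$ are orthonormal in $L^2$.
\end{itemize}
Here $X_j$ is the current strategy and $P_j$ is the requested direction of change in the
payoffs. The plan is \emph{finite} if these functions are finite linear combinations of
indicators of boxes, so that they can be stored in a table. Put
\[
q_j=\E|X_j|^2,\qquad \rho_j=\E[W_j\cdot X_m],\qquad
v_0=\xi(q_0),\qquad v_j=\xi(q_j)-\xi(q_{j-1})\quad(j\ge1).
\]
The $q_j$ are nondecreasing, and $\sum_j\rho_j^2\le dq_m$ by Bessel's inequality. The
\emph{payoff} of the plan is the random vector
\begin{equation}\label{eq:Y}
Y=\sum_{j=0}^m\Big(\sqrt{v_j}\,N_j+\sqrt{\xi'(q_j)}\,\rho_jP_j\Big).
\end{equation}

\subsection{The Closed Loop}

Given a finite plan, we give each player an independent seed and perform the following
steps for $j=0,\dots,m$. Bold letters denote arrays with one entry for each player. We
start with $x^{-1}=0$ and with $V_{-1}$ and $U_{-1}$ the zero subspaces.
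\begin{enumerate}
\item Each player evaluates the plan on its own seed and signals. This gives $\bX_j$ and
$\bP_j$.
\item Let $x^j-x^{j-1}$ be the component of $\bX_j-\bX_{j-1}$ orthogonal to $V_{j-1}$.
Let $p^j$ be the component of $\bP_j$ orthogonal to $U_{j-1}$, scaled so that
$\norm{p^j}=1$. (If that component vanishes, take any unit array orthogonal to
$U_{j-1}$.) Put $V_j=\operatorname{span}(x^0,\dots,x^j)$ and
$U_j=\operatorname{span}(p^0,\dots,p^j)$.
\item Let $\phi_0=\Phi(x^0)$ and $\phi_j=\Phi(x^j)-\Phi(x^{j-1})$ for $j\ge1$. Compute
\[
\bN_j^\perp=\operatorname{proj}_{U_{j-1}^\perp}\frac{G\phi_j}{|\phi_j|},\qquad
\bW_j^\perp=\operatorname{proj}_{V_j^\perp}
\frac{\dd H(x^j)\tr p^j}{\sqrt{\xi'(\norm{x^j}^2)}} .
\]
Obtain the signals $\bN_j$ and $\bW_j$ by adding fresh standard Gaussian vectors on the
Euclidean subspaces $U_{j-1}$ and $V_j$, respectively.
\end{enumerate}
If a denominator in the last step vanishes, the whole signal is sampled afresh, and the
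corresponding terms are omitted from the formulas below. The loop uses $m+1$ evaluations
of $H$ and $m+1$ products with $\dd H\tr$. Let $\bY$ be the array obtained by evaluating
\eqref{eq:Y} for each player.

\begin{Proposition}\label{prop:loop}
The seeds and signals of all the players are independent standard Gaussian vectors.
Moreover, $\norm{x^j-\bX_j}\to0$ for each $j$, and $\norm{H(x^m)-\bY}\to0$, in
probability and uniformly over $\xi\in\Xi_D$.
\end{Proposition}

\begin{proof}
Stage $j$ measures the inner products of $G$ with the matrices
\[
b\otimes\frac{\phi_j}{|\phi_j|}\quad(b\perp U_{j-1}),\qquad\qquad
\frac{p^j\otimes \dd\Phi(x^j)z}{\sqrt{\xi'(\norm{x^j}^2)}}\quad(z\perp V_j).
\]
By \eqref{eq:kernel} and $|p^j|^2=n$, these are Euclidean isometries in $b$ and in $z$.
We check that their ranges are mutually orthogonal. For $j\le l$ we have
$\ip{x^j}{x^l}=\norm{x^j}^2$, so the $\phi_j$ are orthogonal. The $p^j$ are orthogonal by
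construction. Now compare a measurement of the first kind at stage $j$ with one of the
second kind at stage $l$. If $l<j$, then $b\perp p^l$. If $l\ge j$, then $z$ is
orthogonal to $x^j$ and $x^{j-1}$, so $\phi_j\cdot\dd\Phi(x^l)z=0$ by \eqref{eq:kernel}.

The first claim follows from Gaussian conditioning (Appendix~\ref{app:cond}). The
entries of the bold arrays are therefore independent copies of the plan. By the law of
large numbers, their inner products converge to the corresponding expectations. The
orthogonality conditions in the definition of a plan then give $\norm{x^j-\bX_j}\to0$ and
$\norm{p^j-\bP_j}\to0$. (An increment with zero norm in $L^2$ gives the zero array.) Also
$\norm{\bN_j-\bN_j^\perp}$ and $\norm{\bW_j-\bW_j^\perp}$ tend to zero, since $U_j$ and
$V_j$ have bounded dimension.

Given the history of the loop, $H$ is Gaussian with mean
\begin{equation}\label{eq:mean}
\bar H(x)=\sum_j\frac{\phi_j\cdot\Phi(x)}{|\phi_j|}\,\bN_j^\perp
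+\sum_j\frac{\xi'(\ip{x^j}x)\,\ip{\bW_j^\perp}x}{\sqrt{\xi'(\norm{x^j}^2)}}\,p^j ,
\end{equation}
and the conditional covariance of $H-\bar H$ is at most the covariance of $H$. Since
$\Phi(x^m)=\sum_j\phi_j$, the component of $H(x^m)$ orthogonal to $U_m$ has been
measured. Hence $\E\norm{H(x^m)-\bar H(x^m)}^2\le(m+1)/n$. Finally,
\[
\bar H(x^m)=\sum_j|\phi_j|\,\bN_j^\perp
+\sum_j\sqrt{\xi'(\norm{x^j}^2)}\,\ip{\bW_j^\perp}{x^m}\,p^j ,
\]
where $|\phi_j|^2-v_j\to0$, $\norm{x^j}^2\to q_j$ and
$\ip{\bW_j^\perp}{x^m}\to\rho_j$. The convergence is uniform because the law of the
seeds and signals does not depend on $\xi$, and $\xi$ and $\xi'$ range over
equicontinuous families.
\end{proof}

\subsection{Interaction between Small Groups}

For a matrix $J$ with blocks indexed by pairs of players, let $\norm J_{[\alpha]}$ be the
largest operator norm of a submatrix $J_{ST}$, over sets $S$ and $T$ of at most
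$\alpha n$ players. Call a plan \emph{$\delta$-regular} if
\begin{equation}\label{eq:regular}
\norm{(|X_j|-1)_+}_2<\delta\quad\text{and}\quad
\sum_{l\le j}\rho_l^2<dq_j+\delta\qquad\text{for all }j.
\end{equation}

\begin{Proposition}\label{prop:gain}
Let $0<\alpha<1$ and $0<\tau<1/2$. If a finite plan is $\alpha$-regular and
$\norm{X_m}_2\le1-2\tau$, then with high probability
$\norm{\dd H(x^m)}_{[\alpha]}\le K\alpha^{1/4}$, where $K$ depends only on $d$, $k$ and
$\tau$.
\end{Proposition}

\begin{proof}
Throughout, $K$ denotes constants of this kind. For $0\le q\le1-\tau$, the quantities
$\xi'(q)$ and $\xi''(q)$ are at most $K$. So is $q\xi''(q)^2/\xi'(q)$, which by
Cauchy--Schwarz is at most $\sum_{r\ge2}r(r-1)^2\xi_rq^{r-2}$. With high probability,
$\norm{x^j}\le1-\tau$ for all $j$.

Let $b$ and $z$ be arrays with $\norm b=\norm z=1$, each supported on at most $\alpha n$
players. Differentiating \eqref{eq:mean} gives
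\begin{align*}
\ip b{\dd\bar H(x^m)z}={}&\sum_j\ip b{\bN_j^\perp}\,
\frac{\phi_j\cdot\dd\Phi(x^m)z}{|\phi_j|}\\
&+\sum_j\ip b{p^j}\Big(\sqrt{\xi'}\,\ip{\bW_j^\perp}z
+\frac{\xi''}{\sqrt{\xi'}}\,\ip{x^j}z\ip{\bW_j^\perp}{x^m}\Big),
\end{align*}
with $\xi'$ and $\xi''$ evaluated at $\norm{x^j}^2$. By Cauchy--Schwarz and Bessel's
inequality, the square of this is at most $K$ times
\[
\sum_j\ip b{\bN_j^\perp}^2+\sum_j\ip{\bW_j^\perp}z^2
+\sum_{j:\,x^j\ne0}\ip{\bW_j^\perp}{x^m}^2\,\frac{\ip{x^j}z^2}{\norm{x^j}^2}.
\]
For a unit vector $c\in\R^{m+1}$, H\"older's inequality gives
\[
\Big\langle b,\sum_jc_j\bN_j\Big\rangle^2
\le\sqrt\alpha\,\Big(\frac1n\sum_i\Big|\sum_jc_j\bN_{j,i}\Big|^4\Big)^{1/2}.
\]
The last average converges to $k(k+2)$ uniformly in $c$. So the first sum is at most
$K\sqrt\alpha$, and likewise the second.

In the third sum, the first factor tends to $\rho_j^2$ and the ratio is at most one. The
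indices with $q_j\le\sqrt\alpha$ form an initial segment, and by \eqref{eq:regular} they
contribute at most $d\sqrt\alpha+\alpha+o(1)$. Condition \eqref{eq:regular} also gives
$|\ip{x^j}z|\le\sqrt\alpha+\alpha+o(1)$. For the other indices the ratio is therefore at
most $K\sqrt\alpha$, and $\sum_j\rho_j^2\le d$. All these bounds are uniform in $b$ and
$z$.

It remains to bound $\ip b{\dd(H-\bar H)(x^m)z}$. Given the history, this is a centered
Gaussian bilinear form with variance at most $K/n$. There are at most
$(e/\alpha)^{2\alpha n}$ pairs of supports of size $\lfloor\alpha n\rfloor$.
Lemma~\ref{lem:net} and a union bound give the bound
$K\sqrt{\alpha\log(e/\alpha)}\le K\alpha^{1/4}$.
\end{proof}

\section{Martingales that End on a Graph}\label{sec:mart}

\subsection{A Weighted Area Estimate}

Let $\T=(\R/\Lambda\mathbb Z)^k$ be a flat torus. A \emph{sheet} is a smooth map
$S:\T\to\R^d\times\T$ whose second component is homotopic to the identity. For a
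continuous function $\varphi\ge0$ on $\R^d\times\T$, let
$\int_S\varphi=\int_\T\varphi(S(y))J_S(y)\,dy$, where $J_S$ is the $k$-dimensional
Jacobian. Call $\varphi$ \emph{null} if it is bounded and Lipschitz and
$\inf_S\int_S\varphi=0$. This property is unaffected by rescaling the factor $\R^d$.

The second component of a sheet has degree one, so it is onto. By the area formula,
$\int_S\varphi\ge\int_\T\inf_x\varphi(x,y)\,dy$. The last integrand is Lipschitz when
$\varphi$ is. Therefore
\begin{equation}\label{eq:fiber}
\varphi\text{ null}\quad\Longrightarrow\quad
\inf_x\varphi(x,y)=0\ \text{ for every }y .
\end{equation}

Let $g$ be a standard Gaussian vector in $\R^{d+k}$, and let $\Pi$ range over the
orthogonal projections of $\R^{d+k}$ of rank $k$. For $h,s\ge0$, define
\[
Q_h\varphi(z)=\min_\Pi\E\,\varphi(z+\sqrt h\,\Pi g),\qquad
T_s\varphi=\inf_{\nu\in\{1,2,\dots\}}\,(Q_{s/\nu})^\nu\varphi .
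\]
These operators preserve nonnegativity, upper bounds and Lipschitz bounds.

\begin{Lemma}\label{lem:null}
If $\varphi$ is null, then $T_s\varphi$ is null.
\end{Lemma}

\begin{proof}
Fix a sheet $S_0$ and $\eta>0$, and let $h=s/\nu$. Choose a smooth probability density
with support so small that convolution with it changes each $Q_h^t\varphi$ by at most
$\eta$. It can be chosen independently of $h$ and $t$. Let $\psi_t$ be this convolution
plus $\eta$. Then
\[
\psi_t\ge\max(\eta,Q_h^t\varphi),\qquad \psi_0\le\varphi+2\eta,
\]
and the derivatives of $\psi_t$ up to order three are bounded independently of $h$ and
$t$. The error terms below are uniform in $t$, $z$ and $\Pi$.

For each fixed $\Pi$, we have
$Q_h^{t+1}\varphi(z)\le\E\,Q_h^t\varphi(z+\sqrt h\,\Pi g)$ for all $z$. This inequality
survives convolution, so
\begin{equation}\label{eq:sub}
\psi_{t+1}\le\psi_t+\frac h2\Tr(\Pi\nabla^2\psi_t)+O(h^{3/2})\qquad\text{for every }\Pi .
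\end{equation}
Define $F_t(z)=z-\frac h2\nabla\log\psi_t(z)$ and $S_{t+1}=F_t\circ S_t$. Since $F_t$ is
homotopic to the identity, $S_{t+1}$ is a sheet. Write $\psi=\psi_t$. By \eqref{eq:sub},
\[
\psi_{t+1}\circ F_t\le\psi-\frac h2\,\frac{|\nabla\psi|^2}{\psi}
+\frac h2\Tr(\Pi\nabla^2\psi)+O(h^{3/2}).
\]
The Jacobian of $F_t$ along the range of $\Pi$ is
\[
J_\Pi F_t=1-\frac h2\,\frac{\Tr(\Pi\nabla^2\psi)}{\psi}
+\frac h2\,\frac{|\Pi\nabla\psi|^2}{\psi^2}+O(h^2).
\]
The second derivatives cancel in the product, and $|\Pi\nabla\psi|\le|\nabla\psi|$. As
$\psi\ge\eta$, we obtain
\[
(\psi_{t+1}\circ F_t)\,J_\Pi F_t\le\big(1+O(h^{3/2})\big)\,\psi_t .
\]
Take $\Pi$ to be the projection onto the tangent plane of $S_t$, wherever
$J_{S_t}\ne0$, and integrate. After $\nu$ steps,
\[
\int_{S_\nu}T_s\varphi\le\int_{S_\nu}\psi_\nu
\le\big(1+O(h^{3/2})\big)^\nu\int_{S_0}(\varphi+2\eta).
\]
Let $\nu\to\infty$, then $\eta\to0$, and take the infimum over $S_0$.
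\end{proof}

\subsection{Steering onto the Graph}

Let $f:\R^k\to C$ be Lipschitz, let $s\ge0$, and let $c=(c_1,\dots,c_m)$ have positive
entries. Consider random vectors $(X_j,Y_j)$ for $0\le j\le m$ and $(\Gamma_j,B_j)$ for
$1\le j\le m$, all in $\R^d\times\R^k$, with the filtration that they generate. Call
this process \emph{$(s,c)$-admissible} if
\begin{itemize}
\item[(i)] $(X_j,Y_j)$ is a martingale, and $(\Gamma_j,B_j)$ is standard Gaussian and
independent of all the variables with index less than $j$;
\item[(ii)] $Y_0=0$ and $X_m=f(Y_m)$;
\item[(iii)] for $1\le j\le m$,
\[
\E\,|\Delta X_j/c_j-\sqrt s\,\Gamma_j|^2+\E\,|\Delta Y_j-\sqrt s\,B_j|^2\le ds .
\]
\end{itemize}
Conditions (i) and (ii) imply $X_j\in C$. Condition (iii) bounds the second moments of
the increments. Consequently, if $(s,c)$ converges to a limit with positive $c$ and the
initial values are bounded, then laws satisfying (i) and (iii) are tight, and their weak
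limits satisfy (i) and (iii). This follows from uniform integrability for the martingale
property, and from Fatou's lemma for (iii).

\begin{Proposition}\label{prop:steer}
An $(s,c)$-admissible process exists for every $s$ and $c$.
\end{Proposition}

\begin{proof}
Let $f_\Lambda:\T\to C$ be Lipschitz and equal to $f$ on $[-\Lambda/4,\Lambda/4]^k$. For
example, compose $f$ with a triangle wave in each coordinate. The function
$\varphi_m(x,y)=\min(1,|x-f_\Lambda(y)|)$ is null, because the graphs of mollifications
of $f_\Lambda$ are sheets of bounded area on which it tends to zero uniformly. For
$j=m,\dots,1$, let $\varphi_{j-1}=T_s\varphi_j$, with $T_s$ computed in the coordinates
$(x/c_j,y)$. By Lemma~\ref{lem:null}, each $\varphi_j$ is null. By \eqref{eq:fiber},
there is a point $X_0$ with $\varphi_0(X_0,0)\le1/\Lambda$.

Regard these functions as periodic on $\R^d\times\R^k$, and start from $(X_0,0)$. At
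step $j$, work in the coordinates $(x/c_j,y)$. Choose the least $\nu$ for which
$(Q_{s/\nu})^\nu\varphi_j\le\varphi_{j-1}+1/(m\Lambda)$ at the current point. Then make
$\nu$ moves $\sqrt{s/\nu}\,\Pi_tg_t$, where the $g_t$ are fresh Gaussians and $\Pi_t$ is a
Borel choice of minimizer for the remaining iterate of $Q_{s/\nu}$. Put
$(\Gamma_j,B_j)=\nu^{-1/2}\sum_tg_t$. Condition (i) holds. The left side of (iii) equals
\[
\E\,\Big|\sqrt{s/\nu}\sum_{t=1}^\nu(I-\Pi_t)g_t\Big|^2=ds,
\]
since $I-\Pi_t$ has rank $d$. By construction, $\E\varphi_m(X_m,Y_m)\le2/\Lambda$.

Now let $\Lambda\to\infty$. The increments have bounded second moments, so
$f_\Lambda(Y_m)=f(Y_m)$ with probability tending to one. Thus $X_m-f(Y_m)\to0$ in
probability. This also shows that the points $X_0$ stay bounded. Any weak limit of the
laws is admissible.
\end{proof}

\section{Plans that Lead to a Fixed Point}\label{sec:plans}

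\begin{Theorem}\label{thm:plan}
Let $f:\R^k\to C$ be Lipschitz, $D\ge1$ and $\delta>0$. For every $\xi\in\Xi_D$, there is
a finite $\delta$-regular plan with
\begin{equation}\label{eq:good}
\norm{X_m-f(Y)}_2<\delta,\qquad \E|Y|^2<5(k+d).
\end{equation}
The plan can be taken from a finite list, indexed by the coefficients of $\xi$ rounded to
a fixed grid.
\end{Theorem}

By Proposition~\ref{prop:loop}, the closed loop then finds $x$ with
$\norm{x-f(H(x))}\le\delta+o(1)$, where $f$ acts on each player's entry. The number of
stages does not depend on $n$, and $f$ need not be monotone, contractive or a gradient.

Conditions \eqref{eq:regular} and \eqref{eq:good} are strict inequalities between
quantities that are continuous in $\xi$ and, in the $L^2$ norm, in the plan. Every plan is
a limit of finite plans: approximate the $P_j$ and the nonzero $\Delta X_j$ by step
functions of the permitted inputs, and apply Gram--Schmidt in increasing order of $j$.
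The finite list then comes from the compactness of $\Xi_D$. So it suffices to construct
one plan, not necessarily finite, for a given $\xi$. The next three subsections do this.

\subsection{Choosing the Scales}

Fix $0<\eta\le1$, an integer $m\ge1$, and a number $c_+>c_-:=(4d(D+1))^{-1/2}$. Let
$\tilde\xi(q)=\xi(q)+\eta q$, so that $\eta\le\tilde\xi'\le D+1$ on $[0,1]$. For
$q=(q_0,\dots,q_m)$, define $\tilde v_j$ as we defined $v_j$, with $\tilde\xi$ in place of
$\xi$. The following lemma matches the noise that the martingale uses with the noise that
its own motion creates.

\begin{Lemma}\label{lem:scales}
There are $s\in[0,2/m]$, $c\in[c_-,c_+]^m$ and an $(s,c)$-admissible process such that,
with $q_j=\E|X_j|^2$, we have $ms=\tilde\xi(q_m)$ and $\tilde v_j\le s$ for
$1\le j\le m$. Moreover, $c_j=c_+$ whenever $\tilde v_j<s$.
\end{Lemma}

\begin{proof}
Let $\mathcal Q(s,c)\subset[0,1]^{m+1}$ be the set of vectors $q$ arising from admissible
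processes. It is nonempty by Proposition~\ref{prop:steer}. It is convex, because a mixture
of admissible laws is admissible; the independence in (i) is preserved since the law of
$(\Gamma_j,B_j)$ is fixed. It has a closed graph, by the remark on weak limits and the
boundedness of the $X_j$. Let $[\cdot]$ denote projection onto $[c_-,c_+]$. By Kakutani's
theorem, the correspondence
\[
(s,c,q)\ \mapsto\ \{\tilde\xi(q_m)/m\}\times
\big\{([c_j+s-\tilde v_j])_{1\le j\le m}\big\}\times\mathcal Q(s,c)
\]
has a fixed point. There, $\tilde v_j\le s$ if $c_j>c_-$, and $\tilde v_j\ge s$ if
$c_j<c_+$. If $c_j=c_-$, then (iii) gives $\norm{\Delta X_j}_2\le2c_-\sqrt{ds}$, and so
$\tilde v_j\le4(D+1)c_-^2ds=s$ in this case too.
\end{proof}

Fix this process. If $s=0$, then $\xi(0)=0$, $X_m=0$ and $Y_m=0$. Hence $f(0)=0$, and any
plan with all $X_j=0$ has $Y=0$ and proves the theorem. Assume from now on that $s>0$.
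Lemma~\ref{lem:scales} gives
\begin{equation}\label{eq:ahead}
\tilde\xi(q_j)=ms-\sum_{l>j}\tilde v_l\ge js .
\end{equation}

For $j\ge1$, put
\[
\sigma_j=\norm{\Delta X_j}_2,\qquad R_j=\Delta Y_j-\sqrt s\,B_j,\qquad
\kappa_j=\E[\Gamma_j\cdot\Delta X_j]=\E[\Gamma_j\cdot X_m].
\]
The $R_j$ are martingale differences, and $\kappa_j^2\le d\sigma_j^2$. Expanding the
square in (iii) gives
\begin{equation}\label{eq:balance}
\frac{\sigma_j^2}{c_j^2}+\norm{R_j}_2^2\le\frac{2\sqrt s\,\kappa_j}{c_j},
\qquad\text{and hence}\qquad\sigma_j\norm{R_j}_2\le\sqrt s\,\kappa_j .
\end{equation}
Call $j\ge1$ \emph{tight} if $\tilde v_j=s$, and \emph{slack} otherwise. Slack indices
have $c_j=c_+$. Since $ms\le2$ and $\sum_j\kappa_j^2\le d$,
\begin{equation}\label{eq:slack}
\sum_{j\text{ slack}}\norm{R_j}_2^2\le\frac{2\sqrt{2d}}{c_+}.
\end{equation}
Let $\gamma_j=\norm{R_j}_2^2/\tilde\xi'(q_j)$ for tight $j$, and let $\gamma_j=0$ for slack
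$j$ and for $j=0$. For tight $j$, convexity gives $s\le\tilde\xi'(q_j)\sigma_j^2$. For
every $j\ge1$, we have $\eta\sigma_j^2\le\tilde v_j\le s$. Together with
\eqref{eq:balance}, these imply
\begin{equation}\label{eq:gamma}
\gamma_j\le\kappa_j^2\le d\sigma_j^2,\qquad \gamma_*:=\max_j\gamma_j\le ds/\eta .
\end{equation}

\subsection{Driving the Martingale with Delayed Signals}

We now produce $(\Gamma_j,B_j)$ from the seed and from signals with index less than $j$.
To do so, we store the signals as increments of Brownian motions and read them back later.
All auxiliary randomness below comes from disjoint parts of the seed. Only finitely many
values of each path are used, so the seed has finite dimension.

Let $\theta_{-1}=s$ and $\theta_j=s+\tilde\xi(q_j)$. Construct a standard Brownian motion
$\beta$ in $\R^k$ with
\[
\beta(\theta_j)-\beta(\theta_{j-1})=\sqrt{\tilde v_j}\,N_j\qquad(0\le j\le m),
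\]
taking its path on $[0,s]$ and the intermediate bridges from the seed. Put
$B_j=(\beta(js)-\beta((j-1)s))/\sqrt s$. By \eqref{eq:ahead}, $js\le\theta_{j-1}$, so $B_j$
uses only earlier signals.

Next, let $t_j=\gamma_0+\dots+\gamma_j$ and $I_j=[\gamma_*+t_{j-1},\gamma_*+t_j]$ for
$j\ge1$, with $t_0=0$. In the same way, construct a standard Brownian motion $\omega$ in
$\R^d$ whose increment over $I_j$ is $\sqrt{\gamma_j}\,W_j$. Take independent standard
Gaussian vectors $\Gamma_j'$ from the seed. Put $\Gamma_j=\Gamma_j'$ if $\gamma_j=0$, and
otherwise
\[
\Gamma_j=\frac{\omega(t_j)-\omega(t_{j-1})}{\kappa_j}
+\sqrt{1-\gamma_j/\kappa_j^2}\ \Gamma_j' .
\]
This is well defined by \eqref{eq:gamma}. It uses only earlier signals, because
$t_j\le\gamma_*+t_{j-1}$.

The vectors $(\Gamma_j,B_j)$ are independent standard Gaussians. Sample $X_0$ from the
seed. Then, using fresh parts of the seed, sample each $(X_j,Y_j)$ from its conditional law
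in the admissible process, given $(\Gamma_j,B_j)$ and the earlier variables of that
process. The result has the law of the admissible process. Put $P_j=R_j/\norm{R_j}_2$. If
$j=0$ or $R_j=0$, let $P_j$ instead be $k^{-1/2}$ times an unused $k$-dimensional part of
the seed. Martingale differences are orthogonal, so $(X_j,P_j)$ is a plan.

\subsection{The Payoff of the Plan}

Let $\cov$ denote the covariance between corresponding coordinates. Given all the
$\Gamma_j$, the $B_j$ and the randomness used in sampling, the conditional mean of $W_l$ is
$\sum_j\cov(W_l,\Gamma_j)\Gamma_j$. Therefore $\rho_l=0$ if $\gamma_l=0$, and otherwise
\[
\rho_l=\sum_j\cov(W_l,\Gamma_j)\,\kappa_j=\cov(W_l,\omega(t_m))
=\frac{|I_l\cap[0,t_m]|}{\sqrt{\gamma_l}} .
\]
The intervals $I_l$ have length $\gamma_l$, and their parts outside $[0,t_m]$ have total
length at most $\gamma_*$. Hence
\begin{equation}\label{eq:rho}
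0\le\rho_l\le\sqrt{\gamma_l},\qquad\sum_l(\sqrt{\gamma_l}-\rho_l)^2\le\gamma_* .
\end{equation}
By \eqref{eq:gamma}, $\sum_{l\le j}\rho_l^2\le dq_j$. Since also $|X_j|\le1$, the plan is
$\delta$-regular.

Let $\tilde Y$ be the payoff \eqref{eq:Y} computed with $\tilde\xi$. Then
\begin{align*}
\tilde Y&=\beta(ms+s)-\beta(s)+\sum_l\sqrt{\tilde\xi'(q_l)}\,\rho_lP_l,\\
Y_m&=\beta(ms)+\sum_l\sqrt{\tilde\xi'(q_l)}\,\sqrt{\gamma_l}\,P_l
+\sum_{l\text{ slack}}R_l .
\end{align*}
The inequality $(\sqrt{a+b}-\sqrt a)^2\le b$ gives
$\norm{Y-\tilde Y}_2\le\sqrt{k\eta}+\sqrt{d\eta}$. Using \eqref{eq:slack},
\eqref{eq:gamma}, \eqref{eq:rho} and $s\le2/m$, we conclude that
\[
\norm{Y-Y_m}_2\le\sqrt{k\eta}+\sqrt{d\eta}+\sqrt{\frac{4k}m}
+\sqrt{\frac{2d(D+1)}{m\eta}}+\Big(\frac{2\sqrt{2d}}{c_+}\Big)^{1/2}.
\]
This is as small as we wish if we first take $\eta$ small, and then $m$ and $c_+$ large.
We have $X_m=f(Y_m)$, and (iii) gives $\E|Y_m|^2\le2ms(k+d)\le4(k+d)$. So \eqref{eq:good}
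holds, which proves Theorem~\ref{thm:plan}.\qed

\section{From Most Players to Every Player}\label{sec:all}

We return to Gaussian games, with $d=k-1$ and $C$ the simplex.

\subsection{Replacing the Game by a Field}

Let $\dd^\circ H$ denote $\dd H$ with its diagonal blocks $\partial H_i/\partial x_i$ set
to zero.

\begin{Lemma}\label{lem:field}
For each $D$, a procedure running in polynomial time computes, from payoff queries, a
polynomial $\xi\in\Xi_D$ and a matrix $G$. After a modification on an event of probability
$o(1)$, $G$ is standard Gaussian and independent of $\xi$. For each $\tau\in(0,1)$, the
field $H=G\Phi$ has the following properties with high probability.
\begin{itemize}
\item[(a)] On the ball $\norm x\le1-\tau$, the first and second derivatives of $u$ and of
$H$ are bounded by a constant that depends only on $k$ and $\tau$.
\item[(b)] For all $x\in C^n$ in this ball,
\[
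\norm{u(x)-H(x)}+\norm{\dd u(x)-\dd^\circ H(x)}\le\zeta_D+o(1),
\]
where $\zeta_D$ depends only on $D$, $k$ and $\tau$, and tends to zero as $D\to\infty$.
\end{itemize}
\end{Lemma}

The proof uses Fourier estimation and bounds on Gaussian tensors, and is given in
Appendix~\ref{app:field}.

\subsection{A Starting Profile}

Let $\lambda=8\varepsilon^{-1}\log k$, and take $f$ to be the logit response,
\[
f(y)=\frac{\sum_a\exp(\lambda y_a)\,e_a}{\sum_a\exp(\lambda y_a)} .
\]
It is Lipschitz, and $\reg(f(y),y)\le\lambda^{-1}\log k=\varepsilon/8$. Hence
\begin{equation}\label{eq:regret}
\reg(x_i,y)\le\varepsilon/8+|x_i-f(y)|\,|y|\qquad(x_i\in C).
\end{equation}
Also, $|f|$ is bounded away from one on bounded sets. By Markov's inequality, there is
$\tau>0$, depending only on $k$ and $\varepsilon$, such that $\norm{f(Y)}_2\le1-4\tau$
whenever $\E|Y|^2\le5(k+d)$. In the rest of this section, $K$ denotes constants that depend
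only on $k$ and $\varepsilon$.

Let $\alpha\in(0,\tau)$ be small, to be fixed below in terms of these constants. Put
$\delta=\alpha^4$, and choose $D$ with $\zeta_D\le\delta$. The algorithm computes $\xi$ and
$G$ by Lemma~\ref{lem:field}, looks up the plan of Theorem~\ref{thm:plan}, and runs the
closed loop. Let $z^0$ be the projection of $\bX_m$ onto $C^n$.

By \eqref{eq:good}, $\norm{X_m}_2\le1-3\tau$ and $\norm{z^0-\bX_m}\le\delta+o(1)$. Since
$0\in C$, we also have $\norm{z^0}\le\norm{\bX_m}$. Apply Propositions~\ref{prop:loop}
and~\ref{prop:gain} conditionally on $\xi$. Use Lemma~\ref{lem:field}(a) to pass from $x^m$
to $z^0$, and Lemma~\ref{lem:field}(b) to pass from $H$ to $u$. With high probability,
\begin{equation}\label{eq:start}
\begin{gathered}
\norm{z^0}\le1-2\tau,\qquad\norm{u(z^0)}\le K,\\
\norm{z^0-f(u(z^0))}\le K\alpha^4,\qquad
\norm{\dd u(z^0)}_{[\alpha]}\le K\alpha^{1/4}.
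\end{gathered}
\end{equation}
The last bound uses $\norm{\dd^\circ H}_{[\alpha]}\le2\norm{\dd H}_{[\alpha]}$, which holds
for $\alpha n\ge1$ because each diagonal block is one of the submatrices in the definition.

\subsection{Correcting the Remaining Players}

We let a player leave $z^0_i$ only when its regret there is large. Define
\[
\Psi_i(y)=z_i^0+\chi\big(\reg(z_i^0,y)\big)\,\big(f(y)-z_i^0\big),
\]
where $\chi$ equals $0$ below $\varepsilon/4$, equals $1$ above $\varepsilon/2$, and is
affine in between. These maps take values in $C$ and have a common Lipschitz constant
$\ell$ that depends only on $k$ and $\varepsilon$. Regret is affine in the strategy, so
\begin{equation}\label{eq:half}
\reg(\Psi_i(y),y)\le\varepsilon/2\qquad\text{for all }y .
\end{equation}
For $t=0,\dots,T$, where $T=\lceil\log_2n\rceil$, the algorithm computes estimates $y^t$
with $|y_i^t-u_i(z^t)|\le1/n$ for all $i$, and puts $z_i^{t+1}=\Psi_i(y_i^t)$. It outputs
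$z^{T+1}$. The estimates are averages over pure profiles sampled from $z^t$. With high
probability all $nk^n$ payoffs are at most $n$ in absolute value, so by Hoeffding's
inequality polynomially many samples suffice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is polynomial because $D$ and the list of plans do not depend on $n$.

Let $\mathcal B=\{z\in C^n:\norm{z-z^0}\le\alpha^2\}$. This convex set lies in the ball of
radius $1-\tau$. By \eqref{eq:start} and Lemma~\ref{lem:field}(a),
$\norm{\dd u}_{[\alpha]}\le K\alpha^{1/4}$ on $\mathcal B$. Let
\[
S_t=\{i:\reg(z^0_i,y_i^t)>\varepsilon/4\},\qquad S_{-1}=\emptyset .
\]
Then $z^{t+1}-z^0$ is supported on $S_t$. If $z^t\in\mathcal B$, then \eqref{eq:regret},
\eqref{eq:start} and Cauchy--Schwarz give
\[
|S_t|/n\le8\varepsilon^{-1}\norm{z^0-f(y^t)}\,\norm{y^t}\le K\alpha^2 .
\]
Let $K$ now be the largest of the constants above. Fix $\alpha$ so small that
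$K\alpha^2\le\alpha/2$, $\ell K\alpha^{1/4}\le1/2$ and $3K\alpha^4\le\alpha^2$.

Suppose that $t\ge1$ and $z^0,\dots,z^t\in\mathcal B$. The differences $z^{t+1}-z^t$ and
$z^t-z^{t-1}$ are supported on $S_t\cup S_{t-1}$ and $S_{t-1}\cup S_{t-2}$, respectively.
Each of these sets has at most $\alpha n$ players. Integrating the corresponding block of
$\dd u$ along the segment from $z^{t-1}$ to $z^t$ gives
\[
\norm{z^{t+1}-z^t}\le\tfrac12\norm{z^t-z^{t-1}}+2\ell/n .
\]
Also, $\norm{z^1-z^0}\le\norm{z^0-f(y^0)}\le K\alpha^4+o(1)$. By induction, all the
iterates lie within $2K\alpha^4+o(1)$ of $z^0$, and hence in $\mathcal B$. It follows that
$\norm{z^{T+1}-z^T}=O(1/n)$.

Consequently $\norm{u(z^{T+1})-y^T}=O(1/n)$, and so
$|u_i(z^{T+1})-y_i^T|=O(n^{-1/2})$ for every $i$. By \eqref{eq:half}, the regret of every
player at $z^{T+1}$ is at most $\varepsilon/2+O(n^{-1/2})$.
\end{proof}

\subsection{Discussion}

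The proof uses degree theory in Section~\ref{sec:mart} and Kakutani's theorem in
Lemma~\ref{lem:scales}. Neither is applied to the game at hand. They are used in dimensions
that depend only on $k$ and $\varepsilon$, to show that the finite tables built into the
algorithm exist. We have not bounded the size of these tables, and the exponent in the
running time grows with $D$. The result is thus an approximation scheme in the sense of
complexity theory, and we make no claim that it is practical.

Auxiliary states are known to help learning dynamics converge \cite{SA}. The procedure
here, however, is not uncoupled in the sense of \cite{HM}. The signal $W_j$ tells a player
how its strategy affects the payoffs of others, and it is the source of the second term in
\eqref{eq:Y}. There is therefore no conflict with the chaotic learning found in
\cite{GF,GBB}.

\section{Concluding Remarks}

We have shown that approximate NE of Gaussian games can be found in polynomial time, for
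any fixed number of actions and any mixture of interaction orders. The search reduces to
steering a martingale onto the graph of the response map, which is always possible because
the graph has degree one over the space of payoff vectors. The same argument gives
approximate fixed points for arbitrary Lipschitz responses with bounded range.

Several questions remain. We do not know whether an exact NE, or an $\varepsilon$-NE with
$\varepsilon$ an inverse polynomial in $n$, can be found in polynomial time. The analysis
of the closed loop uses the independence of different players' payoffs, and it would be
interesting to allow correlation between them. Finally, in games on sparse random graphs
the signals are not Gaussian, and a different reduction would be needed.

\appendix

\section{Background on Gaussian Vectors and Forms}

\subsection{Adaptive Measurements}\label{app:cond}

Let $G$ be a standard Gaussian vector in a Euclidean space. Suppose that we observe its
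projections onto a sequence of mutually orthogonal subspaces, each chosen as a function of
the earlier observations and of independent randomness. Then each observation, given the
past, is standard Gaussian on its subspace. Given the whole history, $G$ is the sum of the
observed projections and a standard Gaussian vector on the orthogonal complement. Both
statements follow by induction from the independence of orthogonal projections of a
standard Gaussian vector.

\subsection{Multilinear Forms}

\begin{Lemma}\label{lem:net}
Let $F$ be a centered Gaussian $p$-linear form on a product of normed spaces, each of
dimension at most $M$. Suppose that its variance is at most $\sigma^2$ on the product of the
unit balls. Then, with probability at least $1-2e^{-t}$, its norm is at most
$K_0\sigma(p\sqrt M+\sqrt t)$, where $K_0$ is an absolute constant.
\end{Lemma}

\begin{proof}
Each unit ball has a $1/(2p)$-net, in its own norm, with at most $(4p+1)^M$ points.
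Changing one argument at a time shows that the norm of $F$ is at most twice the maximum of
$|F|$ on the product of the nets. Apply the Gaussian tail bound and a union bound.
\end{proof}

We also use Banach's theorem \cite{Banach}: for a symmetric $r$-linear form $F$ on a real
Euclidean space, the supremum of $|F(z_1,\dots,z_r)|$ over unit vectors equals the supremum
of $|F(z,\dots,z)|$ over unit vectors. The same holds for forms with values in a Euclidean
space, by composing with linear functionals.

\section{Proof of Lemma~\ref{lem:field}}\label{app:field}

\emph{Estimating the coefficients.}
For $r\le D$, let $a_r\in\R^{M_r}$ be the vector of all entries of the tensors
$\sqrt{w_r}\,g_{iaS}$ with $|S|=r$. Here $nk\le M_r\le n^{O(1)}$. By the orthogonality of
the terms in \eqref{eq:game}, each entry is the average, over uniform pure profiles, of a
payoff times a known function bounded by $n^{O(1)}$. With high probability all payoffs are
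at most $n$ in absolute value. So polynomially many queries estimate every $a_r$ within
Euclidean distance $n^{-2}$, with high probability.

Add to each estimate an independent Gaussian vector with covariance $n^{-2}I$. Given the
game and accurate estimates, the result is within $O(1/n)$ in total variation of
\[
\tilde a_r=a_r+g_r'/n ,
\]
where the $g_r'$ are independent standard Gaussian vectors. By coupling, we may assume that
the procedure has the $\tilde a_r$ themselves. These are independent isotropic Gaussian
vectors, so their directions are uniform and independent of their lengths.

Let $\tilde g_r$ have the direction of $\tilde a_r$ and the length of a freshly sampled
standard Gaussian vector in $\R^{M_r}$. Let $\xi_r=|\tilde a_r|^2/M_r$, and divide these
numbers by their sum if it exceeds one. The $\tilde g_r$ are then independent standard
Gaussian vectors, independent of $\xi$. By the concentration of Gaussian lengths,
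$\sqrt{\xi_r}\,\tilde g_r=(1+o(1))\,\tilde a_r$, with a scalar factor.

\medskip
\emph{Constructing the matrix.}
The part of row $(i,a)$ of $G$ at level $r$ consists of blocks indexed by $r$-tuples of
players. Call a tuple \emph{good} if its entries are distinct and different from $i$. For a
set $S$ of $r$ players other than $i$, add the $r!$ blocks indexed by the orderings of $S$,
with their tensor factors put in a common order, and divide by $\sqrt{r!}$. The entries of
these sums are orthonormal linear functionals of $G$. Set them equal to the corresponding
entries of $\tilde g_r$, and sample the orthogonal complement independently. Then $G$ is
standard Gaussian and independent of $\xi$.

Since $r!\binom{n-1}r/n^r\to1$, the good tuples contribute to level $r$ of $H$ exactly
$1+o(1)$ times level $r$ of \eqref{eq:game}, with $\tilde a_r$ in place of $a_r$.

\medskip
\emph{Bounding the levels.}
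By Maclaurin's inequality for elementary symmetric polynomials, for $r\le n-1$,
\[
\binom{n-1}r^{-1}\sum_{|S|=r,\ i\notin S}\ \prod_{j\in S}|x_j|^2
\le\Big(\frac n{n-1}\Big)^r\norm x^{2r}\le e\,\norm x^{2r}.
\]
Let $u^{(r)}(z_1,\dots,z_r)$ be the symmetric multilinear map associated with level $r$ of
$u$. By Banach's theorem, applied to the vector of monomials above,
$\ip b{u^{(r)}(z_1,\dots,z_r)}$ has variance at most $ew_r/n$ for unit arrays. Apply
Lemma~\ref{lem:net} with $p=r+1$, $M=nk$ and $t=(r+1)n$. With high probability, for all $r$
simultaneously,
\[
\norm{u^{(r)}}\le K(r+1)\sqrt{w_r},
\]
where $K$ depends only on $k$. The levels of $H$ have variance $\xi_r/n$ on unit arrays, so
they satisfy the same bound with $\xi_r$ in place of $w_r$. On the ball
$\norm x\le1-\tau$, the derivative of order $j\le2$ of level $r$ is therefore at most
$K(r+1)^3(1-\tau)^{r-j}$. This is summable in $r$, which proves (a). It also shows that the
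levels of $u$ above $D$ contribute at most $\zeta_D$ to (b), with $\zeta_D\to0$.

The same bound shows that the perturbations $g_r'/n$ and the factors $1+o(1)$ contribute
$o(1)$ to (b). It remains to bound the contribution of the tuples that are not good. For
the value of $H$, give each of the $r$ arguments the norm $\max_j|x_j|$, whose unit ball
contains $C^n$. At most a fraction $r^2/n$ of the tuples are not good. So the associated
form, tested against an array $b$ with $\norm b\le1$, has variance at most $r^2/n^2$.

For $\dd^\circ H$, one argument is instead an array $z$ with $\norm z\le1$, and its index is
required to differ from $i$. For each value of that index, at most a fraction $r^2/n$ of
the choices of the other indices give a tuple that is not good. The variance is again at
most $r^2/n^2$. In both cases Lemma~\ref{lem:net} gives the uniform bound $O(n^{-1/2})$,
which proves (b).\qed

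\end{document}
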